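\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{axiom}{\sc Axiom}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{corollary}{\sc Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cg}{C^{\mathrm{grad}}}
\newcommand{\Cf}{C^{\mathrm{fin}}}

\title{\bf Sequentially Optimized Costs of Information Are Maxima of Separable Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A decision maker (DM) acquires information in many steps, using an arbitrary technology, and may discard what he learns. We show that the resulting cost of information is always the maximum of the uniformly posterior-separable costs that lie below the cost of a single step. The technology need not be continuous, smooth or finite. This gives a representation of the whole class of indirect costs of Bloedel and Zhong (2025), for which one was previously known under a differentiability condition. We draw two consequences. First, costs are posterior-mean separable whenever learning is gradual and information that leaves the posterior mean unchanged is free. Second, two axioms characterize the state-dependent stochastic choice data that optimal sequential learning can generate.
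\end{abstract}

\section{Introduction}

Most information is gathered a little at a time, with each finding determining what is examined next. Models of costly information acquisition usually compress this process into a single choice of a distribution of posterior beliefs $\mu$, at a cost that is specified directly. The most common specification is \emph{uniformly posterior separable} (UPS): given prior $p$,
\begin{equation}\label{ups}
C_H(\mu)=\int H(q)\,d\mu(q)-H(p)
\end{equation}
for a convex function $H$ (Caplin, Dean, and Leahy, 2022). When payoffs depend only on the posterior mean, applied work often goes further and assumes that costs are \emph{posterior-mean separable}: given prior mean $z_0$ and distribution of posterior means $F_\mu$,
\begin{equation}\label{pms}
\Gamma_c(\mu)=c(z_0)-\int c(z)\,dF_\mu(z)
\end{equation}
for a concave function $c$ (Ravid, Roesler, and Szentes, 2022). Mensch and Malik (2023) study the testable implications of costs of this form. They close by asking for an environment of gradual learning that would produce them.

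We take up the general question behind theirs: what cost function does a given learning technology produce, when it is used optimally? We work in the framework of Zhong (2020) and Bloedel and Zhong (2025). A \emph{direct cost} $C$ gives the price of each single step of learning, and the \emph{indirect cost} $C^*(\mu)$ is the least expected cost of reaching $\mu$ in many steps. These authors characterize indirect costs by a recursive property, \emph{sequential learning-proofness}. They show that an indirect cost satisfying a local differentiability condition is UPS, and they identify, under smoothness conditions, the direct costs that lead to this case. For other direct costs they obtain bounds and solve particular examples.

Our main result, Theorem \ref{main}, solves the problem for every direct cost:
\begin{equation}\label{intro}
C^*(\mu)=\max\{C_H(\mu): H\text{ convex},\ C_H\le C\}.
\end{equation}
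Thus the costs that sequential learning can produce are exactly the maxima of UPS costs. The theorem also replaces the dynamic problem by a static linear program, in which the order of the steps plays no role.

That $C^*$ is at least the right-hand side of (\ref{intro}) is simple. The reverse inequality is less expected. A single convex function $H$ ties together the costs of learning at all priors, whereas $C$ may vary arbitrarily with the prior. The key step (Lemma \ref{recycle}) shows that the DM can use a learning step that is available at one belief to produce information at another. He does so by reaching the first belief with a very small probability, and reusing that probability many times.

The theorem has two applications. The first addresses the question of Mensch and Malik. Suppose only that signals which do not move the posterior mean are free. Other signals may be priced in any way, with any dependence on the prior. We show that the indirect cost then depends only on the distribution of posterior means, and is a maximum of costs of the form (\ref{pms}) (Theorem \ref{means}). If the posterior mean must also move in small steps, the maximum reduces to a single concave $c$, which is the same at all full-support priors (Theorem \ref{gradual}). Every concave $c$ arises in this way.

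The second application is to revealed preference. Caplin and Dean (2015) characterize the choice data consistent with some cost of information, and Denti (2022) characterizes the data consistent with posterior-separable and UPS costs. Theorem \ref{rp} characterizes the data consistent with optimal sequential learning under an unknown technology. These restrictions are strictly stronger than those of Caplin and Dean, and strictly weaker than those of the UPS model.

This paper belongs to the literature that derives static costs from sequential sampling (Wald, 1945). Morris and Strack (2019) obtain UPS costs from a diffusion with two states, and H\'ebert and Woodford (2023) study flexible learning in continuous time. Li and Liu (2026) find the cost per copy of producing many copies of an experiment from a fixed source. Their cost involves maxima of Kullback--Leibler divergences, as do costs axiomatized by Bordoli and Iijima (2025). Formula (\ref{intro}) is exact for a single copy and holds for any technology.

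Our proof draws on several familiar ideas. Formula (\ref{intro}) is an analogue of Kantorovich--Rubinstein duality, and the use of linear programs for sequential decisions goes back to Manne (1960). The reusable probability in Lemma \ref{recycle} is a catalyst in the sense of Jonathan and Plenio (1999); Fritz (2017) combines catalysts with the Hahn--Banach theorem in a general theory of resources.

Section 2 sets up the model, and Section 3 presents the main theorem. Sections 4 and 5 treat posterior means and choice data. Section 6 contains extensions, and Section 7 concludes. Proofs are in the appendix.

\section{Preliminaries}

\subsection{Model}

The set of states $Z\subset[0,1]$ is finite and contains $0$ and $1$. The numerical values of the states matter only when we discuss posterior means. Let $\Delta$ be the set of beliefs over $Z$.

An \emph{information structure}, or simply a structure, is a distribution $\mu$ over $\Delta$ with finite support. (Section 6.1 allows infinite supports.) Its \emph{prior} is $p_\mu=\int q\,d\mu(q)$, and $\mu(q)$ is the probability of posterior $q$. The uninformative structure at $q$ is $\delta_q$. The \emph{increment} of $\mu$ is the signed measure
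\[
\partial\mu=\mu-\delta_{p_\mu}.
\]
For $\alpha\in(0,1)$, the \emph{dilution} $\mu^\alpha=\alpha\mu+(1-\alpha)\delta_{p_\mu}$ provides $\mu$ with probability $\alpha$ and nothing otherwise.

For finitely supported signed measures on $\Delta$, we write $\nu\succeq\nu'$ if $\int f\,d\nu\ge\int f\,d\nu'$ for every convex $f:\Delta\to\R$. For structures, $\mu\succeq\mu'$ holds if and only if $\mu'$ is a garbling of $\mu$ (Blackwell, 1953).

A \emph{cost} assigns to each structure a number in $[0,\infty]$, and assigns $0$ to each $\delta_q$. A \emph{potential} is a convex function $H:\Delta\to(-\infty,\infty]$. It defines the UPS cost $C_H(\mu)$ in (\ref{ups}) whenever $H(p_\mu)<\infty$.

A \emph{menu} $A$ is a finite set of acts. The expected utility $u(a,q)$ of act $a$ is affine in $q$, and the indirect utility is $\phi_A(q)=\max_{a\in A}u(a,q)$.

\subsection{Indirect Costs}

Fix any cost $C$, which we call the direct cost.

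\begin{defn}
A \emph{plan} for $\mu$ is a finite sequence of structures that starts at $\delta_{p_\mu}$ and ends at $\mu$, in which each step is of one of two kinds:
\begin{enumerate}[(i)]
\item \textbf{Learning:} $\rho$ is replaced by $\rho+w\,\partial\eta$, where $\eta$ is a structure and $0<w\le\rho(p_\eta)$. This costs $wC(\eta)$.
\item \textbf{Discarding:} $\rho$ is replaced by some $\rho'\preceq\rho$. This is free.
\end{enumerate}
Let $\hat C(\mu)$ be the infimum of the total costs of plans for $\mu$. The \emph{indirect cost} is
\[
C^*(\mu)=\lim_{\alpha\uparrow1}\hat C(\mu^\alpha).
\]
\end{defn}

In a learning step, the DM acquires $\eta$ on an event of probability $w$ on which his belief is $p_\eta$. The limit exists because $\hat C(\mu^\alpha)$ is nondecreasing in $\alpha$. It accommodates procedures, such as Wald's sequential test, that end with probability one but not by any fixed date.

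\begin{defn}\label{slp}
A cost $D$ is \emph{sequential learning-proof} (SLP) if it satisfies:
\begin{enumerate}[(i)]
\item \textbf{Monotonicity:} $D(\rho)\ge D(\rho')$ whenever $\rho\succeq\rho'$.
\item \textbf{Subadditivity:} $D(\rho+w\,\partial\eta)\le D(\rho)+wD(\eta)$ whenever $0<w\le\rho(p_\eta)$.
\end{enumerate}
\end{defn}

The next lemma restates results of Zhong (2020) and Bloedel and Zhong (2025) in our notation.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item $\hat C$ is the largest SLP cost that lies below $C$.
\item An SLP cost $D$ is convex on the structures with a given prior, and $D(\mu^\alpha)=\alpha D(\mu)$ whenever $D(\mu)<\infty$.
\end{enumerate}
\end{lemma}

In particular, $C^*(\mu)=\hat C(\mu)$ whenever the latter is finite. We call a cost \emph{finite} if it is finite at every structure whose prior has full support.

\section{Representation of Indirect Costs}

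We bound the indirect cost from both sides. The lower bound comes from potentials that never overcharge for a single step.

\begin{defn}
A potential $H$ is \emph{admissible} for $C$ if, for every structure $\eta$,
\[
\int H\,d\eta\le H(p_\eta)+C(\eta).
\]
We denote the set of admissible potentials by $\mathcal H(C)$.
\end{defn}

For real-valued $H$, this says that $C_H\le C$. Learning raises the expectation of an admissible potential by no more than it costs, and discarding cannot raise it. Hence $C_H\le C^*$.

The upper bound comes from a static problem. Call $q$ \emph{reachable} from $p$ if $q\in\supp\rho$ for some $\rho$ with prior $p$ and $\hat C(\rho)<\infty$. Let $K_p$ be the set of such beliefs. If $C^*$ is finite and $p$ has full support, then $K_p=\Delta$.

\begin{defn}
Given $p$, a \emph{cover} of a signed measure $\nu$ is a finite, possibly empty, family of weights $\lambda_k>0$ and structures $\eta_k$ with priors in $K_p$, such that
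\[
\sum_k\lambda_k\,\partial\eta_k\succeq\nu.
\]
Let $N_p(\nu)$ be the infimum of $\sum_k\lambda_kC(\eta_k)$ over all covers of $\nu$.
\end{defn}

The learning steps of a finite-cost plan for $\mu$ form a cover of $\partial\mu$. A general cover, however, need not resemble a plan. Its weights can be arbitrarily large, and it can call for learning at beliefs far outside the convex hull of $\supp\mu$. Nevertheless, every cover can be carried out at approximately its cost.

\begin{lemma}\label{recycle}
For every structure $\mu$ with prior $p$, we have $C^*(\mu)\le N_p(\partial\mu)$.
\end{lemma}

To see why, think of a distribution of beliefs as a population. The DM first sends a fraction $\eps$ of the population through a structure that reaches all the priors used in the cover. This costs of order $\eps$, and creates a small stock of probability at each of them. He then runs the whole cover on this stock, at a very small scale $h$. Since the cover dominates $\partial\mu$, he can discard information so that the net change is exactly $h\,\partial\mu$. Mass $h$ has now moved from $p$ to $\mu$, and the stock is back where it was. He repeats this until the rest of the population has been moved. The stock is paid for only once, so its cost vanishes with $\eps$.

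Our main result is that the two bounds coincide.

\begin{theorem}\label{main}
For every direct cost $C$ and every structure $\mu$ with prior $p$,
\[
C^*(\mu)=N_p(\partial\mu)=\max\{C_H(\mu):H\in\mathcal H(C),\ H(p)<\infty\}.
\]
\end{theorem}

The proof observes that $N_p$ is sublinear, so that it has a supporting linear functional at $\partial\mu$. The values of this functional on point masses define $H$. Free discarding makes $H$ convex, and the fact that each increment covers itself makes $H$ admissible.

\begin{corollary}\label{class}
On the structures with full-support priors, the following classes coincide:
\begin{enumerate}[(i)]
\item finite indirect costs;
\item finite SLP costs;
\item pointwise maxima $\max_{H\in\mathcal H}C_H$, where $\mathcal H$ is a set of real-valued potentials that does not depend on the prior.
\end{enumerate}
\end{corollary}

Sequential optimization therefore creates some regularity by itself. Suppose that $C^*$ is finite, and let $M$ be the indirect cost of learning the state at the uniform prior. Subtract from each real-valued admissible $H$ a supporting affine function at that prior, which leaves $C_H$ unchanged. Then $H$ is nonnegative and its average over the vertices of $\Delta$ is at most $M$, so that
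\begin{equation}\label{bound}
0\le H\le|Z|M.
\end{equation}
These potentials share a Lipschitz constant on each compact set of full-support beliefs. Hence $C^*$ is continuous on the structures supported in such a set, however discontinuous $C$ may be.

The representation also gives a method for solving decision problems. Let $V_A(p)$ be the supremum of $\int\phi_A\,d\mu-C^*(\mu)$ over structures with prior $p$.

\begin{proposition}\label{price}
For every direct cost, menu and prior,
\[
V_A(p)=\min\{H(p):H\in\mathcal H(C),\ H\ge\phi_A\}.
\]
If $H$ attains the minimum, then a structure $\mu$ with prior $p$ is optimal if and only if $H=\phi_A$ on $\supp\mu$ and $C^*(\mu)=C_H(\mu)$.
\end{proposition}

Optimality can thus always be verified with one convex function that majorizes the indirect utility. This is the role played in persuasion problems by the price function of Dworczak and Martini (2019).

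\section{Foundations of Posterior-Mean Separability}

Let $z_q$ be the mean of belief $q$, and let $F_\mu$ be the distribution of $z_q$ under $\mu$, with mean $z_0$. We call $\mu$ \emph{mean-neutral} if $F_\mu$ is degenerate. For instance, under the uniform prior on $\{0,\frac12,1\}$, learning whether the state is $\frac12$ is mean-neutral.

A cost that depends only on $F_\mu$ must make mean-neutral information free. For indirect costs, this necessary condition is also sufficient.

\begin{theorem}\label{means}
Suppose that $C^*$ is finite. The following statements about the structures with full-support priors are equivalent:
\begin{enumerate}[(i)]
\item $C^*(\mu)=0$ for every mean-neutral $\mu$.
\item At each prior, $C^*(\mu)$ depends only on $F_\mu$.
\item $C^*(\mu)=\max_{c\in\mathcal C}\Gamma_c(\mu)$ for every $\mu$, where $\mathcal C$ is the set of concave $c:[0,1]\to\R$ such that $\Gamma_c\le C$ on all structures.
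\end{enumerate}
\end{theorem}

Note that (iii) removes all dependence on the prior, except through its mean.

\medskip\noindent\textbf{Example 1:} Let the direct cost be mutual information, except that mean-neutral structures are free. Let $c_0(z)=-z\ln z-(1-z)\ln(1-z)$. Then $\Gamma_{c_0}$ is the mutual information between the signal and the toss of a coin whose bias is the state. By the data processing inequality, $c_0\in\mathcal C$. When the prior is supported on $\{0,1\}$ we have $C=\Gamma_{c_0}$, so $c_0-c$ is concave for every $c\in\mathcal C$. Hence $C^*=\Gamma_{c_0}$: the indirect cost is the expected reduction in the binary entropy of the posterior mean. $\square$

\medskip
In general the maximum cannot be dropped. Let
\[
I_\mu(s)=\int(s-z)^+dF_\mu(z)-(s-z_0)^+.
\]
For $r\in[1,\infty)$, the $L^r[0,1]$ norm of $I_\mu$ is a maximum of nonnegatively weighted integrals of $I_\mu$. It is therefore an indirect cost that satisfies (i). For $r=1$ it is half the variance of $F_\mu$, but for $r>1$ it is not linear in $F_\mu$.

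Separability is restored when learning is gradual. Define the \emph{width} of $\eta$ as the diameter of $\supp F_\eta$. Let $C_{[\eps]}$ equal $C$ on structures of width at most $\eps$, and $\infty$ on all others. The \emph{gradual cost} generated by $C$ is the increasing limit
\[
\Cg(\mu)=\lim_{\eps\downarrow0}C_{[\eps]}^*(\mu).
\]

\begin{theorem}\label{gradual}
Suppose that $C$ vanishes on mean-neutral structures and that $\Cg$ is finite. Then there is a concave $c:[0,1]\to\R$ such that $\Cg(\mu)=\Gamma_c(\mu)$ for every $\mu$ with a full-support prior. Conversely, for every concave $c:[0,1]\to\R$, the direct cost $\Gamma_c$ generates the gradual cost $\Gamma_c$ at these priors.
\end{theorem}

The theorem does not assume that small steps have a locally quadratic cost, or even a measurable one. The intuition is that admissibility for $C_{[\eps]}$ limits the curvature of $c$ only on short intervals. Given two admissible functions, one can then take the larger of the two curvatures at nearly every point, and remain admissible for a smaller $\eps$. In the limit there is a most concave function, and it attains the maximum for all $\mu$ at once.

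\medskip\noindent\textbf{Example 2:} Let $C(\eta)=\kappa(z_{p_\eta})\Var(F_\eta)$, where $\kappa$ is continuous and positive on $[0,1]$. This is a flow cost that depends on the current posterior mean, as Mensch and Malik (2023) propose. Let $c''=-2\kappa$. By Taylor's theorem, for each $d\in(0,1)$ we have $(1-d)\Gamma_c\le C\le(1+d)\Gamma_c$ on structures of small enough width. The second part of Theorem \ref{gradual} then gives $\Cg=\Gamma_c$. This is the formula of Morris and Strack (2019), for any finite number of states.

Mensch and Malik point out that an exogenous diffusion must be stopped with the entire distribution in view, so that it remains a mean-preserving contraction of the prior. Here the DM chooses his signals and each step is a Bayesian update, so that constraint holds automatically. $\square$

\section{Axiomatization of Sequential Learning}

An analyst observes finitely many decision problems $i=1,\dots,n$. Each consists of a full-support prior $p_i$, a menu $A_i$ with known utilities, and a state-dependent stochastic choice function $\sigma_i$. Write $\phi_i=\phi_{A_i}$ and $\sigma_i(a)=\sum_zp_i(z)\sigma_i(a|z)$. When $\sigma_i(a)>0$, the \emph{revealed posterior} is $q_i^a(z)=p_i(z)\sigma_i(a|z)/\sigma_i(a)$. The \emph{revealed structure} is $\mu_i=\sum_a\sigma_i(a)\delta_{q_i^a}$.

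A finite cost $D$ \emph{rationalizes} the data if, for every $i$ and every $\mu$ with prior $p_i$,
\[
\sum_a\sigma_i(a)u(a,q_i^a)-D(\mu_i)\ge\int\phi_i\,d\mu-D(\mu).
\]
For monotone costs it is without loss to assume that the DM acquires the revealed structure (Caplin and Dean, 2015). The first axiom is that of Caplin and Martin (2015).

\begin{axiom}[No Improving Action Switches]\label{nias}
If $\sigma_i(a)>0$, then $u(a,q_i^a)=\phi_i(q_i^a)$.
\end{axiom}

\begin{axiom}[No Improving Transfers of Learning]\label{nitl}
Let $\beta_{ij}\ge0$ and $\alpha_j=\sum_i\beta_{ij}$. Suppose that the structures $\gamma_i$ have priors $p_i$, and that
\begin{equation}\label{transfer}
\sum_j\beta_{ij}\,\partial\mu_j\succeq\alpha_i\,\partial\gamma_i\quad\text{for all }i.
\end{equation}
Then
\[
\sum_i\alpha_i\int\phi_i\,d\mu_i\ge\sum_i\alpha_i\int\phi_i\,d\gamma_i.
\]
\end{axiom}

To interpret Axiom \ref{nitl}, suppose that the DM faces $\alpha_j$ copies of problem $j$. The learning he does in $\beta_{ij}$ of them is transferred to problem $i$, where it is added up and then possibly garbled. The axiom says that this cannot raise his total payoff.

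The attention cycles of Caplin and Dean (2015) are the case in which priors are equal and $\beta$ is a permutation matrix. Here several increments may be combined in one problem, and increments may move across priors. Unlike in the posterior cycles of Denti (2022), an increment moves as a whole: its posteriors cannot be sent to different problems.

\begin{theorem}\label{rp}
The data are rationalized by a finite indirect cost if and only if they satisfy Axioms \ref{nias} and \ref{nitl}. In that case the cost can be taken to be $\max_{i\le n}C_{H_i}$, with each $H_i$ convex and piecewise affine.
\end{theorem}

The next two examples separate this model from its neighbors. In both, $Z=\{0,1\}$, and we identify a belief with its mean $z$.

\medskip\noindent\textbf{Example 3:} Both priors are $\frac12$. The acts in $A_1$ pay $1-4z$, $0$ and $4z-3$, and those in $A_2$ pay half as much. The DM learns the state with probability $\frac12$ in the first problem and $\frac14$ in the second, and otherwise learns nothing. These data satisfy the axioms of Caplin and Dean, since swapping the two structures lowers the total payoff from $\frac58$ to $\frac12$. Transferring both increments to the first problem raises it to $\frac34$, so Axiom \ref{nitl} fails. $\square$

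\medskip\noindent\textbf{Example 4:} Let $p_1=\frac14$ and $p_2=\frac34$, and let the acts in $A_i$ pay $0$ and $z-p_i$. The DM learns the state in the first problem and nothing in the second. The indirect cost $\max\{C_{\phi_1},C_{\phi_2}\}$ rationalizes this: it bounds the net payoff in problem $i$ by $\phi_i(p_i)$, and both choices attain the bound.

Under a UPS cost, learning the state would remain optimal for $A_1$ at prior $\frac34$, and so would cost at most $\frac1{16}$ there. But it is worth $\frac3{16}$ in the second problem. Hence no UPS cost rationalizes the data. $\square$

\section{Extensions and Discussion}

\subsection{Infinitely Many States or Signals}

The proofs of Theorem \ref{main} and Proposition \ref{price} use only that $\Delta$ is convex, that structures have finite support, and that $\phi_A$ is bounded. Both results therefore hold for any measurable state space with bounded payoffs.

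Now keep $Z$ finite, but let $C$ be defined on all Borel distributions over $\Delta$, as in Bloedel and Zhong (2025). Definition \ref{slp} applies unchanged. Let $\Phi$ be the largest SLP cost below $C$, which is the indirect cost in their sense. For finitely supported $\eta$, let $\Cf(\eta)=\inf\{C(\eta'):\eta'\succeq\eta\}$.

\begin{proposition}\label{borel}
Suppose that the Borel structure $\mu$ is a garbling of a finitely supported $\rho$ with $\Phi(\rho)<\infty$. Then
\[
\Phi(\mu)=\sup\{C_H(\mu):H\in\mathcal H(\Cf),\ H(p_\mu)<\infty\}.
\]
\end{proposition}

If learning the state has finite cost, this covers every $\mu$. If $\Phi$ is finite on the finitely supported structures with full-support posteriors, it covers every $\mu$ whose posteriors are bounded away from the boundary of $\Delta$.

Some condition is needed. With two states, the cost $\limsup_{s\downarrow0}I_\mu(s)/s^2$ is SLP. It vanishes on finitely supported structures with interior posteriors, so the admissible potentials that are finite at $\frac12$ are affine on $(0,1)$. Yet it equals $\frac12$ when $F_\mu$ is uniform.

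\subsection{Discarding Information}

Following Zhong (2020) and Bloedel and Zhong (2025), we let the DM discard information at any date, and our proofs rely on this. When the direct cost depends on beliefs, it is a substantive assumption. For example, if $C^*$ is finite and learning the state is free at the uniform prior, then (\ref{bound}) shows that all learning is free at every full-support prior.

When costs are physical, the assumption is harmless. Suppose that each experiment has a fixed fee, and that $C(\eta)$ is the lowest fee of an experiment that induces $\eta$. A DM with perfect recall can carry out any plan at the same cost, by keeping a garbled record and choosing his experiments on the basis of that record. Conversely, any finite sequence of adaptively chosen experiments, followed by a garbling, is a plan. Theorem \ref{main} therefore applies to classical sequential experimentation with perfect recall.

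\subsection{Several Moments}

Theorem \ref{gradual} depends on the mean being one-dimensional. Let the states be $\{0,1\}^2$, with posterior means $(x,y)$, and let $C=\max\{\Var x,\Var y\}$. Measure width in both coordinates. Consider beliefs near the uniform prior, in an affine plane on which $(x,y)$ are coordinates.

A symmetric two-point split with displacement $(d,0)$, $(0,d)$ or $(d,\pm d)$ has gradual cost $d^2$. Indeed, a random walk along the segment gives the upper bound, and the admissible potentials $x^2$ and $y^2$ give the lower bound. Now let $\mu$ be uniform on the four displacements $(\pm d,\pm d)$. As a mixture of two diagonal splits, it costs at most $d^2$. But it is also a horizontal split followed by a vertical one, so a UPS cost would assign it $2d^2$. The gradual cost is therefore not UPS.

\section{Conclusion}

Whatever the technology, optimal sequential learning produces a cost that is a maximum of UPS costs. This determines the indirect cost from the direct one, and yields the testable implications of sequential learning. It also shows that posterior-mean separability follows from two assumptions: that learning is gradual, and that the DM pays only for signals that move the mean.

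Two questions remain open. The first is which families of potentials arise from fees that do not depend on beliefs, and what further restrictions such fees place on choice data. The second is whether a similar representation holds under discounting, where the order of the steps can no longer be ignored.

\appendix

\section{Proofs of preliminary results}

\begin{proof}[Proof of Lemma \ref{basic}]
(i) One-step plans give $\hat C\le C$. Appending a discarding step to a plan gives monotonicity. For subadditivity, take a plan for $\rho$ and a plan $(\eta_t)$ for $\eta$, and append the sequence $\rho+w(\eta_t-\delta_{p_\eta})$ to the former. The appended steps are learning and discarding steps, and their total cost is $w$ times that of $(\eta_t)$. Thus $\hat C$ is SLP. If $D\le C$ is SLP, induction along a plan shows that $D(\mu)$ is at most the cost of any plan for $\mu$. Hence $D\le\hat C$.

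(ii) A mixture $\sum_kw_k\mu_k$ of structures with prior $p$ equals $\delta_p+\sum_kw_k\,\partial\mu_k$. Repeated use of subadditivity gives convexity, and in particular $D(\mu^\alpha)\le\alpha D(\mu)$. Since $\mu=\mu^\alpha+(1-\alpha)\partial\mu$ and $\mu^\alpha(p)\ge1-\alpha$, we also have $D(\mu)\le D(\mu^\alpha)+(1-\alpha)D(\mu)$. When $D(\mu)$ is finite, this is the reverse inequality.
\end{proof}

\begin{lemma}\label{reach}
For every prior $p$:
\begin{enumerate}[(i)]
\item Each finite subset of $K_p$ lies in the support of some $\rho$ with prior $p$ and $\hat C(\rho)<\infty$.
\item $K_p$ is convex.
\item If $p_\eta\in K_p$ and $C(\eta)<\infty$, then $\supp\eta\subset K_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by mixing, since $\hat C$ is convex. For (ii), take such a $\rho$ whose support contains $q$ and $q'$. Pooling small masses from $q$ and $q'$ is a garbling, and it creates an atom at any desired point between them. For (iii), take such a $\rho$ with $w=\rho(p_\eta)>0$. Then $\hat C(\rho+w\,\partial\eta)<\infty$, and the support of this structure contains that of $\eta$.
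\end{proof}

\begin{proof}[Proof of Lemma \ref{recycle}]
Let $(\lambda_k,\eta_k)$ be a cover of $\partial\mu$ with $S=\sum_k\lambda_kC(\eta_k)<\infty$. By Lemma \ref{reach}(i), choose $\rho$ with prior $p$ and $\hat C(\rho)<\infty$ whose support contains every $p_{\eta_k}$. Fix $\eps\in(0,1)$, and for $t\in[0,1-\eps]$ define the structure
\[
\rho_t=\eps\rho+(1-\eps-t)\delta_p+t\mu.
\]
Let $h=(1-\eps)/m$, where the integer $m$ is large enough that $h\sum_k\lambda_k\le\eps\rho(q)$ for all $q\in\supp\rho$.

For $t\le1-\eps-h$, the structure $\rho_t$ has mass at least $h\sum_k\lambda_k$ at each $p_{\eta_k}$. So successive learning steps lead from $\rho_t$ to $\rho_t+h\sum_k\lambda_k\,\partial\eta_k$, at a total cost of $hS$. By the definition of a cover,
\[
\rho_t+h\sum_k\lambda_k\,\partial\eta_k\succeq\rho_t+h\,\partial\mu=\rho_{t+h}.
\]
One discarding step therefore leads to $\rho_{t+h}$, and $\hat C(\rho_{t+h})\le\hat C(\rho_t)+hS$.

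Apply this $m$ times. Since $\hat C(\rho_0)\le\eps\hat C(\rho)$ and $\rho_{1-\eps}\succeq\mu^{1-\eps}$, we obtain
\[
\hat C(\mu^{1-\eps})\le\hat C(\rho_{1-\eps})\le\eps\hat C(\rho)+(1-\eps)S.
\]
Letting $\eps\downarrow0$ gives $C^*(\mu)\le S$.
\end{proof}

\section{Proof of Theorem \ref{main} and its consequences}

Fix $p$. Let $W$ be the vector space of finitely supported signed measures on $K_p$. Let $W_0$ be the subspace of those $\nu$ with $\int d\nu=0$ and $\int q\,d\nu(q)=0$.

\begin{lemma}\label{weak}
If $H\in\mathcal H(C)$ and $H(p)<\infty$, then $C_H(\mu)\le C^*(\mu)$ for every $\mu$ with prior $p$.
\end{lemma}

\begin{proof}
Consider a plan of finite cost that starts at $\delta_p$. We claim that at each stage $\rho$, the integral $\int H\,d\rho$ is at most $H(p)$ plus the cost paid so far. If this holds at one stage, then $H$ is finite on $\supp\rho$. A learning step then preserves the claim by admissibility, and a discarding step preserves it by Jensen's inequality. Hence $\alpha C_H(\mu)=C_H(\mu^\alpha)\le\hat C(\mu^\alpha)$. Now let $\alpha\uparrow1$.
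\end{proof}

\begin{lemma}\label{linear}
The function $N_p$ is real-valued and sublinear on $W_0$. Suppose that $L$ is a linear functional on $W$ with $L\le N_p$ on $W_0$. Define $H(q)=L(\delta_q)$ for $q\in K_p$, and $H(q)=\infty$ otherwise. Then $H\in\mathcal H(C)$.
\end{lemma}

\begin{proof}
Covers can be added and rescaled, and the empty family covers $0$. So $N_p$ is nonnegative and sublinear.

To see that it is finite, let $\nu\in W_0$, and take $\rho$ as in Lemma \ref{reach}(i) with $\supp\nu\subset\supp\rho$. For small $t>0$, the measure $\rho-t\nu$ is a structure with prior $p$. Thus $\rho-t\nu\succeq\delta_p$, that is, $\partial\rho\succeq t\nu$. Summing the steps of a finite-cost plan for $\rho$ shows that its learning steps form a cover of $\partial\rho$. Dividing their weights by $t$ gives a cover of $\nu$ with finite cost.

Next, let $q,q'\in K_p$ and $a\in(0,1)$. The measure
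\[
\nu=\delta_{aq+(1-a)q'}-a\delta_q-(1-a)\delta_{q'}
\]
lies in $W_0$ by Lemma \ref{reach}(ii), and the empty family covers it. Hence $L(\nu)\le0$. As $K_p$ is convex, it follows that $H$ is convex on $\Delta$.

Finally, the admissibility inequality for $\eta$ is trivial unless $p_\eta\in K_p$ and $C(\eta)<\infty$. In that case $\partial\eta\in W_0$ by Lemma \ref{reach}(iii), and
\[
C_H(\eta)=L(\partial\eta)\le N_p(\partial\eta)\le C(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{recycle} and \ref{weak}, every admissible $H$ with $H(p)<\infty$ satisfies
\[
C_H(\mu)\le C^*(\mu)\le N_p(\partial\mu).
\]
It suffices to find one such $H$ with $C_H(\mu)\ge N_p(\partial\mu)$.

Suppose first that $\supp\mu\not\subset K_p$. Let $H$ be $0$ on $K_p$ and $\infty$ elsewhere. This is admissible by Lemma \ref{linear} with $L=0$, and $C_H(\mu)=\infty$.

Otherwise $\partial\mu\in W_0$. Since $N_p$ is real-valued and sublinear, the Hahn--Banach theorem gives a linear functional $L\le N_p$ on $W_0$ with $L(\partial\mu)=N_p(\partial\mu)$. Extend $L$ linearly to $W$, and define $H$ as in Lemma \ref{linear}. Then $H$ is admissible, $H(p)<\infty$, and $C_H(\mu)=L(\partial\mu)=N_p(\partial\mu)$.
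\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
Suppose that $C^*$ is finite, that $p$ has full support, and that $H\in\mathcal H(C)$ is finite at $p$. Every belief lies in the support of some structure with prior $p$, so Lemma \ref{weak} shows that $H$ is real-valued. By Theorem \ref{main}, $C^*$ belongs to class (iii), with $\mathcal H$ the set of real-valued admissible potentials.

A cost in class (iii) extends to all structures as $\sup_{H\in\mathcal H}C_H$. Each $C_H$ is SLP, and both parts of Definition \ref{slp} are preserved by suprema. So the cost belongs to class (ii). Finally, by Lemma \ref{basic}, an SLP cost equals its own indirect cost wherever it is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{price}]
If $H\ge\phi_A$ is admissible and finite at $p$, then for every $\mu$ with prior $p$ and finite indirect cost,
\begin{equation}\label{slack}
\int\phi_A\,d\mu-C^*(\mu)\le\int H\,d\mu-C_H(\mu)=H(p).
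\end{equation}
Thus $V\le H(p)$, where $V=V_A(p)\in\R$. To attain this bound, define on $W$
\[
R(\xi)=\inf\Big\{N_p(\nu)+tV-\int\phi_A\,d\gamma:\ \xi=\nu+t\delta_p-\gamma\Big\},
\]
where $\nu\in W_0$, $t\ge0$, and $\gamma\in W$ is nonnegative.

Such a decomposition always exists. Take $\rho$ as in Lemma \ref{reach}(i) with $\supp\xi\subset\supp\rho$, and set $\nu=t\,\partial\rho$ and $\gamma=t\rho-\xi$ for large $t$. Hence $R<\infty$.

In a decomposition of $\xi=0$, either $t=0$ and $\gamma=\nu=0$, or $\gamma=t\mu$ and $\nu=t\,\partial\mu$ for a structure $\mu$ with prior $p$. In the latter case, Theorem \ref{main} shows that the objective is $t[C^*(\mu)+V-\int\phi_A\,d\mu]\ge0$. Adding a fixed decomposition of $-\xi$ to any decomposition of $\xi$ now shows that $R(\xi)>-\infty$. So $R$ is real-valued and sublinear.

By the Hahn--Banach theorem, there is a linear $L\le R$. It satisfies $L\le N_p$ on $W_0$, $L(\delta_p)\le V$, and $L(-\delta_q)\le-\phi_A(q)$ for $q\in K_p$. Lemma \ref{linear} then gives an admissible $H\ge\phi_A$ with $H(p)\le V$. The last claim of the proposition is the condition for equality in (\ref{slack}).
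\end{proof}

\section{Proofs from Section 4}

\begin{lemma}\label{slices}
Let $H:\Delta\to\R$ be convex, with $C_H(\eta)=0$ for every mean-neutral $\eta$ whose prior has full support. Then there are a vector $g$ and a concave $c:[0,1]\to\R$ such that $H(q)=g\cdot q-c(z_q)$ for all $q$. In particular, $C_H=\Gamma_c$.
\end{lemma}

\begin{proof}
Let $r$ have full support, and let $\ell$ be an affine function that supports $H$ at $r$. If $z_q=z_r$, the segment from $q$ to $r$ can be extended slightly beyond $r$. So $q$ lies in the support of a mean-neutral $\eta$ with prior $r$. Since $H-\ell\ge0$ and $\int(H-\ell)\,d\eta=0$, we have $H(q)=\ell(q)$. Thus a subgradient of $H$ at $r$ is a subgradient at every belief with the same mean.

Now let $r,r'$ have full support, with subgradients $g,g'$. Let $v\in\R^Z$ satisfy $\sum_zv(z)=\sum_zzv(z)=0$, and scale it so that $r\pm v$ and $r'\pm v$ lie in $\Delta$. Put $r_k=r+\frac km(r'-r)$, and choose subgradients $g_k$ at $r_k$ with $g_0=g$ and $g_m=g'$. Since $g_{k+1}$ is also a subgradient at $r_{k+1}\pm v$, monotonicity of subgradients gives
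\[
(g_{k+1}-g_k)\cdot\Big(\frac{r'-r}{m}\pm v\Big)\ge0.
\]
Summing over $k$ yields $|(g'-g)\cdot v|\le\frac1m(g'-g)\cdot(r'-r)$. As $m$ is arbitrary, $g'\cdot v=g\cdot v$.

Every $s\in(0,1)$ is the mean of some full-support $r'$. It follows that $g\cdot q-H(q)$ is constant on $\{q:z_q=s\}$. For $s\in\{0,1\}$ this set is a single point. Call the constant $c(s)$. Restricting to beliefs supported on $\{0,1\}$ shows that $c$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{means}]
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and let $\mu$ have a full-support prior. Each $c\in\mathcal C$ defines an admissible potential $q\mapsto-c(z_q)$, so $\Gamma_c(\mu)\le C^*(\mu)$.

Let $H$ attain the maximum in Theorem \ref{main}. It is real-valued, as shown in the proof of Corollary \ref{class}. By Lemma \ref{weak} and (i), it satisfies the hypothesis of Lemma \ref{slices}. Hence $C_H=\Gamma_c$ for some $c\in\mathcal C$.
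\end{proof}

\begin{proof}[Proof of Theorem \ref{gradual}]
\emph{Step 1: Curvature measures.} For $x\in(0,1)$ and $s\in[0,1]$, let
\[
k(x,s)=\min\Big\{\frac xs,\frac{1-x}{1-s}\Big\},
\]
where division by zero gives $\infty$, and let $k(0,s)=k(1,s)=0$. Up to affine functions, the concave functions $c:[0,1]\to\R$ are exactly the functions $\int k(\cdot,s)\,d\tau(s)$, for $\tau$ a finite Borel measure on $[0,1]$. This is the usual Green's function representation: on $(0,1)$, $\tau$ is $s(1-s)$ times the measure $-c''$, and its atoms at $0$ and $1$ are the jumps of $c$ there. Hence
\[
\Gamma_c(\eta)=\int J_\eta\,d\tau,\qquad J_\eta(s)=k(z_{p_\eta},s)-\int k(x,s)\,dF_\eta(x)\in[0,1].
\]
The function $k(\cdot,s)$ is affine on any closed interval that does not contain $s$. So $J_\eta$ vanishes outside the convex hull of $\supp F_\eta$.

Let $T_\eps$ be the set of $\tau$ such that $\int J_\eta\,d\tau\le C(\eta)$ for all $\eta$ of width at most $\eps$. These sets grow as $\eps$ falls; let $T$ be their union. Theorem \ref{means} applies to each $C_{[\eps]}$. Thus, at full-support priors,
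\begin{equation}\label{supT}
\Cg(\mu)=\sup_{\tau\in T}\int J_\mu\,d\tau.
\end{equation}
The supremum is unchanged if $T$ is replaced by its closure $\bar T$ in total variation.

\emph{Step 2: The masses of the measures in $\bar T$ are bounded.} Fix a full-support prior $p$ with mean $z_0$. For small $b>0$ we can write $p=br+(1-b)r'$, where $r$ and $r'$ both have mean $z_0$, and $r$ is supported on $\{0,1\}$. Let $\mu$ split $p$ into $r$ and $r'$, and then reveal the state at $r$. Then $J_\mu(s)=bk(z_0,s)\ge b\min\{z_0,1-z_0\}$ for all $s$. Since $\Cg(\mu)<\infty$, the claim follows from (\ref{supT}).

\emph{Step 3: $\bar T$ has a largest element.} Let $\tau_1,\tau_2\in T$. Their least upper bound is $\tau_1\vee\tau_2=\tau_1|_E+\tau_2|_{E^c}$ for some Borel set $E$. By inner regularity, there are compact sets $E_1\subset E$ and $E_2\subset E^c$ such that $\tau=\tau_1|_{E_1}+\tau_2|_{E_2}$ is as close to $\tau_1\vee\tau_2$ as we like.

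Choose $\eps$ smaller than the distance between $E_1$ and $E_2$, and such that $\tau_1,\tau_2\in T_\eps$. If $\eta$ has width at most $\eps$, then $J_\eta$ vanishes on one of the two compact sets, so $\int J_\eta\,d\tau\le C(\eta)$. Hence $\tau\in T$, and $\tau_1\vee\tau_2\in\bar T$. Since $\vee$ is continuous in total variation, $\bar T$ is closed under $\vee$.

We can therefore choose an increasing sequence in $\bar T$ whose masses converge to the supremum of the masses in $\bar T$. By Step 2, it converges in total variation to some $\tau^*\in\bar T$. For any $\tau\in\bar T$, the measure $\tau\vee\tau^*$ has no more mass than $\tau^*$, so $\tau\le\tau^*$. By (\ref{supT}), $\Cg(\mu)=\int J_\mu\,d\tau^*$. This proves the first claim.

\emph{Step 4: The converse.} Let $C=\Gamma_c$, and fix $\eps>0$ and a full-support prior $p$. The potential $q\mapsto-c(z_q)$ is admissible for $C_{[\eps]}$, so $C_{[\eps]}^*\ge\Gamma_c$.

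Now let $H$ be admissible for $C_{[\eps]}$ and finite at $p$. Given $q\in\Delta$, put $q_j=p+\frac jm(q-p)$ for $j=-1,\dots,m$, with $m\ge2/\eps$ large enough that $q_{-1}\in\Delta$. For $0\le j<m$, the even split of $q_j$ into $q_{j\pm1}$ has finite cost. By induction, $H(q)<\infty$.

Mean-neutral structures are free, so Lemma \ref{slices} gives $C_H=\Gamma_{\tilde c}$ for some concave $\tilde c$. Admissibility, applied to structures whose priors are supported on $\{0,1\}$, shows that $c-\tilde c$ is concave on every interval of length at most $\eps$. It is therefore concave on $[0,1]$, and $C_H\le\Gamma_c$. By Theorem \ref{main}, $C_{[\eps]}^*=\Gamma_c$ at prior $p$.
\end{proof}

\section{Proof of Theorem \ref{rp}}

We start with necessity. Let the finite indirect cost $C^*$ rationalize the data. Taking $\mu=\mu_i$ in the definition gives Axiom \ref{nias}. Suppose that (\ref{transfer}) holds. For each $i$, Corollary \ref{class} provides a real-valued potential $H$ with $C_H\le C^*$ at full-support priors and $C_H(\gamma_i)=C^*(\gamma_i)$. Therefore
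\[
\alpha_iC^*(\gamma_i)=\alpha_iC_H(\gamma_i)\le\sum_j\beta_{ij}C_H(\mu_j)\le\sum_j\beta_{ij}C^*(\mu_j).
\]
Summing over $i$ gives $\sum_i\alpha_iC^*(\gamma_i)\le\sum_j\alpha_jC^*(\mu_j)$. Together with the optimality of each $\mu_i$, this yields Axiom \ref{nitl}.

For sufficiency, let $Q$ be the finite set consisting of the priors, the revealed posteriors, and the vertices of $\Delta$. Consider the following system in the unknowns $x_i\in\R^Q$ and $t_i\in\R$:
\begin{align}
\int x_i\,d(\partial\eta)&\ge0&&\text{for all $\eta$ with support and prior in }Q,\label{a}\\
x_i(q)&\ge\phi_i(q)&&\text{for all }q\in Q,\label{b}\\
\int x_i\,d(\partial\mu_j)&\le t_j&&\text{for all }j,\label{c}\\
t_i+x_i(p_i)&\le\int\phi_i\,d\mu_i.\label{d}
\end{align}
For each prior in $Q$, the structures in (\ref{a}) form a polytope, and it is enough to impose (\ref{a}) at its vertices. So the system is finite.

Suppose that it has no solution. By Farkas' lemma, there are nonnegative multipliers that cancel all the unknowns and leave a false inequality. Those of (\ref{a}) combine into signed measures $\nu_i\succeq0$, and those of (\ref{b}) form nonnegative measures $\xi_i$ on $Q$. Let $\beta_{ij}$ and $\alpha_i$ be those of (\ref{c}) and (\ref{d}). Cancellation of $t_j$ and of $x_i$ means that
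\[
\alpha_j=\sum_i\beta_{ij},\qquad\xi_i+\nu_i=\alpha_i\delta_{p_i}+\sum_j\beta_{ij}\,\partial\mu_j,
\]
and the remaining inequality is false when
\[
\sum_i\int\phi_i\,d\xi_i>\sum_i\alpha_i\int\phi_i\,d\mu_i.
\]
Increments have zero mass and zero first moment. Hence $\xi_i=\alpha_i\gamma_i$ for a structure $\gamma_i$ with prior $p_i$, where we take $\gamma_i=\delta_{p_i}$ if $\alpha_i=0$. These structures satisfy (\ref{transfer}), which contradicts Axiom \ref{nitl}.

So the system has a solution. Let $H_i$ be the lower convex envelope of $x_i$ on $\Delta$, which is piecewise affine. It agrees with $x_i$ on $Q$ by (\ref{a}). It majorizes $\phi_i$ by (\ref{b}) and the convexity of $\phi_i$. By Corollary \ref{class}, $D=\max_iC_{H_i}$ is a finite indirect cost. By (\ref{c}), $D(\mu_i)\le t_i$. For any $\mu$ with prior $p_i$, (\ref{d}) then gives
\[
\int\phi_i\,d\mu-D(\mu)\le\int H_i\,d\mu-C_{H_i}(\mu)=H_i(p_i)\le\int\phi_i\,d\mu_i-D(\mu_i).
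\]
By Axiom \ref{nias}, the last expression is the DM's net payoff in problem $i$. \qed

\section{Proof of Proposition \ref{borel}}

\emph{Step 1: Finitely supported structures.} Let $D_0$ be the infimal cost of plans under the direct cost $\Cf$. The restriction of $\Phi$ to finitely supported structures is SLP and lies below $\Cf$, so it lies below $D_0$ by Lemma \ref{basic}. For the reverse inequality, define on Borel structures
\[
D(\pi)=\sup\{D_0(\pi'):\pi'\preceq\pi,\ \pi'\text{ finitely supported}\}.
\]
This cost is monotone, extends $D_0$, and lies below $C$. We check that it is subadditive.

Write $\pi=\xi+w\delta_{p_\eta}$ with $\xi\ge0$, and let $\pi'$ be a finitely supported garbling of $\pi+w\,\partial\eta=\xi+w\eta$. It is generated by a kernel from posteriors to finitely many messages. Apply this kernel to $\xi$ and to $\eta$ separately, placing the mass of each message at its conditional mean belief. This gives finitely supported measures $\xi'\preceq\xi$ and $\eta'\preceq\eta$. Pooling the two parts of each message shows that $\xi'+w\eta'\succeq\pi'$. Hence
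\[
D_0(\pi')\le D_0(\xi'+w\delta_{p_\eta})+wD_0(\eta')\le D(\pi)+wD(\eta).
\]
Thus $D$ is SLP, and so $D\le\Phi$. It follows that $\Phi=D_0$ on finitely supported structures. By Theorem \ref{main}, the formula holds for each of these that has finite cost.

\emph{Step 2: Approximation.} Let $p=p_\mu$, and let $P$ be the convex hull of $\supp\rho$. This polytope contains $\supp\mu$ and has $p$ in its relative interior. We claim that for each $\eps>0$ there is a finitely supported $\mu'\preceq\mu$ such that
\begin{equation}\label{approx}
\int f\,d\mu-\int f\,d\mu'\le\eps\int f\,d(\partial\rho)\quad\text{for all convex }f:P\to\R.
\end{equation}
Such functions are bounded, and are continuous on the relative interior of each face, so the integrals exist.

Both sides vanish for affine $f$. Otherwise, subtract a supporting affine function at $p$ and rescale, so that $f(p)=0\le f$ and $\max f=1$. The maximum is attained at a vertex of $P$. So $\int f\,d(\partial\rho)\ge b$, where $b$ is the smallest probability in $\rho$.

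The relative interiors of the faces of $P$ partition $P$. Choose a compact convex subset of each, so that together these subsets have $\mu$-probability at least $1-\eps b/2$. On each subset, the convex functions $f:P\to[0,1]$ share a Lipschitz constant. Partition each subset into finitely many Borel cells, so small that every such $f$ varies by at most $\eps b/2$ on the closed convex hull of a cell. Treat the rest of $P$ as one more cell. Let $\mu'$ place the mass of each cell at its conditional mean. The left-hand side of (\ref{approx}) is then at most $\eps b$, which proves the claim.

\emph{Step 3: Conclusion.} Let $H\in\mathcal H(\Cf)$ be finite at $p$. By Step 1, $C_H(\rho)\le\Phi(\rho)<\infty$, so $H$ is finite on $P$. By (\ref{approx}),
\[
C_H(\mu)\le C_H(\mu')+\eps C_H(\rho)\le\Phi(\mu)+\eps\Phi(\rho).
\]
Inequality (\ref{approx}) also says that
\[
\frac{\mu+\eps\delta_p}{1+\eps}\preceq\frac{\mu'+\eps\rho}{1+\eps}.
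\]
The proof of Lemma \ref{basic}(ii) applies to Borel structures, and $\Phi(\mu)\le\Phi(\rho)<\infty$. Therefore
\[
\Phi(\mu)\le\Phi(\mu')+\eps\Phi(\rho)=\max_HC_H(\mu')+\eps\Phi(\rho)\le\sup_HC_H(\mu)+\eps\Phi(\rho).
\]
Letting $\eps\downarrow0$ in both bounds completes the proof. \qed

\end{document}
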